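# Reflection functors for quiver Hecke algebras by exchanging two factors of a polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary construction of the monoidal equivalence that categorifies Lusztig's braid symmetry. It works for every symmetrizable Cartan matrix, over every field, and for all parameters. A module on which no word begins with $s$ determines a factorization $h=fg$ of a fixed polynomial. The reflection functor exchanges $f$ and $g$.

## 1. Introduction

Let $R=\bigoplus_\beta R(\beta)$ be a quiver Hecke algebra, and fix a vertex $s$. Let ${}_s\mathcal C$, respectively $\mathcal C_s$, be the category of graded $R$-modules killed by all idempotents $e(\nu)$ whose word $\nu$ begins, respectively ends, with $s$. Both categories are monoidal under the induction product $\circ$. Lusztig's symmetry $T_s$ restricts to an isomorphism $\ker({}_sr)\to\ker(r_s)$ between subalgebras of $\mathbf f=U_q^+$; we recall it in §8.

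**Theorem.** *Let $R$ be of any symmetrizable type, over any field $k$. There is a $k$-linear monoidal equivalence $T:{}_s\mathcal C\to\mathcal C_s$ that commutes with grading shifts. It restricts to finitely generated modules and to finite-dimensional modules, and $[TX]=T_s[X]$ for every finitely generated $X$.*

**Previous proofs.** The main theorem of McNamara [M3] is the case of simply laced finite or affine type, with $\operatorname{char}k=0$ in affine type. His proof uses nondegeneracy of the Kac–Moody 2-category, invertibility of Rickard complexes, rank two computations with those complexes, and the theory of standard modules.

Kato [K1, K2] had treated symmetric types in characteristic zero, using the geometric realization of $R$, the decomposition theorem and weights. There are further geometric proofs in finite type in [M1, M2].

The theorem in the generality above is due to Kashiwara–Kim–Oh–Park [KKOP] and, independently, Murata [Mu]. Both proofs are long. The first enlarges the Dynkin diagram, localizes monoidal categories, and constructs Schur–Weyl duality data from affinizations. The second constructs actions of a parabolic 2-quantum group and verifies their relations.

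**What is new.** Our contribution is the proof. It uses no geometry, 2-categories, complexes, standard modules or localized categories, and there are no relations between 2-morphisms to verify. The monoidal equivalence is built from the defining relations of $R$ and four consequences of the basis theorem, listed in §2. The Khovanov–Lauda theorem and two results from Lusztig's book enter only in §8, to identify the map on Grothendieck rings. We do not discuss the braid relations between the functors, for which see [K2, Mu].

**Outline.** We define an exact monoidal functor $\mathbb V$ from ${}_s\mathcal C$ to a category of triples $(M,f,g)$, where $M$ has no $s$-strands and $fg=h$ (§4). It is fully faithful on projectives (§5). The images of the projectives are stable under an involution that exchanges $f$ and $g$, and this gives the equivalence (§6). Monoidality follows by an induction on words (§7).

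**Sources of ideas.** The strategy is modelled on Soergel's Struktursatz [S], its deformed version [F], and its analogues for Webster algebras [W, KS]. Factorizations $h=fg$ describe the equivariant cohomology of Grassmannians, as in the minimal $\mathfrak{sl}_2$-categorifications of [CR]. Exchanging $f$ and $g$ mirrors the Grassmannian duality behind Kato's construction. Proposition 2 is essentially due to Vera [V], following Kang–Kashiwara [KK]; we give a short proof. The projectives $\bar P_\nu$ and the operations on them also appear in [KKOP, Mu]. No result of the papers named in this paragraph is assumed.

## 2. Conventions and standard facts

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable Cartan matrix, with $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $Q_{ii}=0$. For $i\ne j$, let $Q_{ij}(u,v)=Q_{ji}(v,u)$ be homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg u=2d_i$ and $\deg v=2d_j$. We require the coefficient of $u^{-a_{ij}}$ to be nonzero.

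For $\beta$ of height $m$, the algebra $R(\beta)$ of [KL, R] has the following generators:

- orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words of weight $\beta$;
- dots $x_1,\dots,x_m$, which commute with each other and with the $e(\nu)$;
- crossings $\tau_1,\dots,\tau_{m-1}$.

Let $\sigma_a$ be the transposition $(a,a+1)$. For a polynomial $p$ put $\partial_ap=(p-\sigma_ap)/(x_{a+1}-x_a)$. The relations are $\tau_ae(\nu)=e(\sigma_a\nu)\tau_a$, $\tau_a\tau_b=\tau_b\tau_a$ for $|a-b|>1$, and

$$\tau_a^2e(\nu)=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})e(\nu),\qquad (p\tau_a-\tau_a\sigma_a(p))e(\nu)=\delta_{\nu_a\nu_{a+1}}\partial_a(p)e(\nu),$$

$$(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)=\delta_{\nu_a\nu_{a+2}}\frac{Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\nu).$$

The degrees are $\deg x_ae(\nu)=2d_{\nu_a}$ and $\deg\tau_ae(\nu)=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$.

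All modules are graded. We put $(qX)_d=X_{d-1}$ and $q_s=q^{d_s}$. The space $\operatorname{HOM}$ is spanned by the homogeneous maps of all degrees. We write $\cong$ for an isomorphism of degree zero and $\simeq$ for a homogeneous isomorphism of any degree. Put $P_\nu=Re(\nu)$, and let $\mathbf 1=R(0)=k$ be the unit object. Symbols such as $e(s,*)$ and $e(\beta,\beta')$ denote the sum of the $e(\nu)$ over all words of the indicated shape.

We use the following facts, for which see [KL, I, §2] and [R, §3].

**(B) Shuffle basis.** For an $R(\beta)\otimes R(\beta')$-module $Z$, we have $\operatorname{Ind}Z=\bigoplus_w\tau_w\otimes Z$, where $w$ runs over the shuffles. In particular $X\circ Y=\operatorname{Ind}(X\otimes Y)$ is exact in both variables. Polynomials that are symmetric in the dots of each colour are central.

**(M) Mackey sequence.** Put $EX=e(*,s)X$. If $X$ and $Y$ have $m$ and $m'$ strands, there is a natural exact sequence, compatible with the dot on the removed strand,

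$$0\to X\circ EY\to E(X\circ Y)\xrightarrow{\ \pi\ }q^{-(\alpha_s,\operatorname{wt}Y)}EX\circ Y\to0 .$$

The first map is the evident inclusion, and $\pi(\tau_{m+m'-1}\cdots\tau_m(v\otimes w))=v\otimes w$ for $v\in EX$ and $w\in Y$. The mirror statement holds for $e(s,*)$.

**(C) Induction is coinduction.** For $Z$ as in (B), there is a natural isomorphism

$$\operatorname{HOM}(L,\operatorname{Ind}Z)\simeq\operatorname{HOM}_{R(\beta')\otimes R(\beta)}(e(\beta',\beta)L,\,Z).$$

This is [LV, Theorem 2.2], and it needs no finiteness assumption. Indeed, taking the coefficient of the longest shuffle is a module map $e(\beta',\beta)\operatorname{Ind}Z\to Z$. The resulting map from $\operatorname{Ind}Z$ to the coinduced module is unitriangular in the shuffle bases.

**(N) Nil-Hecke algebras.** Write $y_a$ and $\psi_a$ for the dots and crossings of $NH_n=R(n\alpha_s)$. The right module $NH_n/\sum_a\psi_aNH_n$ is $\mathrm{Pol}_n=k[y_1,\dots,y_n]$. It is a projective generator whose endomorphism ring is the ring $\mathrm{Sym}_n$ of symmetric polynomials. Hence $Z\mapsto Z/\sum_a\psi_aZ$ is an equivalence from $NH_n$-modules to $\mathrm{Sym}_n$-modules.

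**Notation.** From now on $\mathcal C={}_s\mathcal C$, and $j$ denotes a vertex different from $s$. Write a weight as $\beta=\gamma+n\alpha_s$, where $\gamma$ does not involve $\alpha_s$. Put

$$e=e(\gamma,n\alpha_s),\qquad\text{so that}\qquad eR(\beta)e=R(\gamma)\otimes NH_n .$$

Let $\Lambda=\Lambda_\gamma$ be the ring of polynomials in the dots of the strands not coloured $s$ that are symmetric in each colour. It is a domain, and it is central in $R(\gamma+n\alpha_s)$ for every $n$.

Let $h_j(u,x)$ be the scalar multiple of $Q_{sj}(u,x)$ that is monic in $u$. Its degree in $u$ is $N_j=-a_{sj}$. Note that $h_j(u,0)=u^{N_j}$ and $h_j(0,x)\neq0$. Define

$$h(u)=h_\gamma(u)=\prod_{b:\ \nu_b\ne s}h_{\nu_b}(u,x_b)\in\Lambda[u].$$

This polynomial is monic of degree $N=-\langle\alpha_s^\vee,\gamma\rangle$.

Let $\overline X$ be the largest quotient of an $R$-module $X$ that lies in $\mathcal C$. Then $\mathcal C$ is the category of graded modules over $\bar R=R/Re(s,*)R$. Let $\mathcal P$ be its subcategory of finitely generated projectives. These are the summands of finite sums of shifts of the $\bar P_\nu$.

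We use the following standard principle. Between right exact functors on $\mathcal C$ that commute with direct sums, natural transformations may be defined, compared, and shown to be invertible on $\mathcal P$ alone. The same holds for functors of several variables.

## 3. Adding and removing an $s$-strand

**Lemma 1.** *Let $X\in\mathcal C$ have weight $\gamma+n\alpha_s$.*

*(a) If $\nu_a=s$, then $\prod_{b<a,\ \nu_b\ne s}h_{\nu_b}(x_a,x_b)$ kills $e(\nu)X$. Hence so does $h(x_a)$.*

*(b) As operators on $eX$, the polynomial $\prod_{a=1}^n(u-y_a)$ divides $h(u)$. If $n>N$, then $eX=0$.*

*Proof.* Suppose $\nu_b=\nu_{b+1}$. On polynomials in the dots, $\sigma_b$ is conjugation by the involution $1-(x_{b+1}-x_b)\tau_b$ of $e(\nu)X$. So the annihilator of $e(\nu)X$ in $k[x_1,\dots,x_m]$ is stable under $\sigma_b$. By the relations it is then stable under $\partial_b$ as well.

(a) We use induction on $a$. If $a=1$, then $e(\nu)X=0$. Otherwise, let $p$ be the polynomial attached to the word $\sigma_{a-1}\nu$ and the position $a-1$. If $\nu_{a-1}=s$, apply $\sigma_{a-1}$ to $p$. If $\nu_{a-1}=j$, then on $e(\nu)X$ we have

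$$0=\tau_{a-1}\,p\,\tau_{a-1}=\sigma_{a-1}(p)\,Q_{sj}(x_a,x_{a-1}).$$

(b) By (a), $h(y_1)$ kills $eX$. Hence so do the divided differences $\partial_r\cdots\partial_1h(y_1)$ in the variables $y_a$, for $r<n$. Up to sign, these are the coefficients of the remainder in Newton's interpolation formula. If $n>N$, the one with $r=N$ is $\pm1$. ∎

By (a), $\bar R(\beta)$ is a finite $\Lambda$-module. So $E:\mathcal C\to\mathcal C$ preserves finite generation. Define $FX=\overline{X\circ P_s}$. We write $P_s=k[y]$ and $X[y]=X\otimes k[y]$.

**Proposition 2.** *For $X\in\mathcal C$ of weight $\beta$ there is a natural exact sequence*

$$0\to q^{-(\alpha_s,\beta)}P_s\circ X\to X\circ P_s\to FX\to0 .$$

*The functor $F$ is exact, and $\operatorname{HOM}(L,FX)\simeq\operatorname{HOM}(EL,X)$ naturally in $L,X\in\mathcal C$.*

*Proof.* Call the first two terms $A$ and $B$. Since $e(s,*)X=0$, (M) identifies both $e(s,*)A$ and $e(s,*)B$ with $q^{-(\alpha_s,\beta)}X[y]$. Frobenius reciprocity gives a map $\rho:A\to B$, natural in $X$ and in $P_s$, that is bijective on $e(s,*)$. Thus $\ker\rho\in\mathcal C$. Since $e(s,*)A$ generates $A$, the cokernel of $\rho$ is $FX$.

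For $L\in\mathcal C$, (C) gives $\operatorname{HOM}(L,A)\simeq\operatorname{HOM}_{R(\beta)[y]}(EL,X[y])$. This vanishes, because the monic polynomial $h(y)$ kills $EL$ and is injective on $X[y]$. Taking $L=\ker\rho$ shows that $\rho$ is injective. As $A$ and $B$ are exact in $X$, so is $F$.

Multiplication by $h(y)$ on $X[y]$ induces injective endomorphisms $h$ of $A$ and $B$, compatible with the inclusion $A\subset B$. By Lemma 1, $h(y)$ kills the image of $X[y]$ in $FX$. Hence $hB\subset A$, and

$$FX=B/A\simeq hB/hA=\ker(A/hA\to B/hB).$$

For $L\in\mathcal C$, (C) gives $\operatorname{HOM}(L,B/hB)=0$, because $e(s,*)L=0$. Therefore

$$\operatorname{HOM}(L,FX)\simeq\operatorname{HOM}(L,A/hA)\simeq\operatorname{HOM}_{R(\beta)[y]}(EL,X[y]/h(y))\simeq\operatorname{HOM}_{R(\beta)}(EL,X).$$

For the last step, the coefficient of $y^{N-1}$ identifies $X[y]/h(y)$ with $\operatorname{HOM}_\Lambda(\Lambda[y]/h(y),X)$. ∎

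**Corollary 3.** *We have*

$$F\bar P_\nu=\bar P_{\nu s},\qquad \bar P_\nu\circ P_j=\bar P_{\nu j},\qquad \bar P_{js^{N_j}}\circ\bar P_\nu=\bar P_{js^{N_j}\nu}.$$

*The category $\mathcal P$ is stable under these three operations and under $E$.*

*Proof.* In each formula, the left side lies in $\mathcal C$ and is a quotient of the relevant $P_\mu$. So it suffices to check that the kernel dies in $\bar P_\mu$.

In the first two cases, the kernel is generated by vectors whose words begin with $s$. In the third, it is generated by vectors whose words begin with $s$ or with $js^{N_j+1}$. The latter vanish in $\mathcal C$ by Lemma 1(b), applied to the first $N_j+2$ strands.

Finally, $E$ preserves projectives because it has an exact right adjoint. ∎

## 4. The functor $\mathbb V$

Let $\mathcal A$ be the category of triples $(M,f,g)$ of the following kind.

- $M$ is a graded $R(\gamma)$-module, where $\gamma$ does not involve $\alpha_s$.
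- $f(u)$ and $g(u)$ are monic polynomials, of degrees $n$ and $\ell$ with $n+\ell=N$. They are homogeneous for $\deg u=2d_s$.
- Their coefficients are mutually commuting $R(\gamma)$-endomorphisms of $M$, and $fg=h_\gamma$ on $M$.

Morphisms are module maps that intertwine these coefficients. We take the direct sum over all $(\gamma,n,\ell)$, and we often write $M$ for the triple. The category $\mathcal A$ is monoidal under

$$(M,f,g)\circ(M',f',g')=(q_s^{n\ell'}M\circ M',\ ff',\ gg').$$

Two functors move a root from one factor to the other:

$$\mathsf EM=\Big(M[y]/f(y),\ \frac{f(u)}{u-y},\ (u-y)g(u)\Big),\qquad \mathsf FM=\Big(M[y]/g(y),\ (u-y)f(u),\ \frac{g(u)}{u-y}\Big).$$

Reduction modulo $f(y)$, respectively $g'(y)$, gives homogeneous surjections

$$\mathsf E(M\circ M')\to\mathsf EM\circ M',\qquad \mathsf F(M\circ M')\to M\circ\mathsf FM'.\tag{1}$$

For any $R(\gamma+n\alpha_s)$-module $X$, put $V(X)=eX/\sum_a\psi_aeX$. Write $\langle v\rangle$ for the class of $v\in eX$. For $X\in\mathcal C$, Lemma 1(b) allows us to define

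$$\mathbb VX=\Big(q_s^{-\binom n2}V(X),\ \ f=\prod_{a=1}^n(u-y_a),\ \ g=h/f\Big)\in\mathcal A,$$

with $\mathbb VX=0$ if $n>N$. By (N), the functors $V$ and $\mathbb V$ are exact, $\mathbb VX=0$ if and only if $eX=0$, and

$$\operatorname{HOM}_{\mathcal A}(\mathbb VY,\mathbb VX)=\operatorname{HOM}_{eRe}(eY,eX).\tag{2}$$

For $X,Y\in\mathcal C$, the module $X\circ FY$ is a quotient of $X\circ Y\circ P_s$ that lies in $\mathcal C$. This gives a surjection $\kappa:F(X\circ Y)\to X\circ FY$.

**Proposition 4.** *The functor $\mathbb V$ is monoidal. There are natural isomorphisms $\mathbb VE\simeq\mathsf E\mathbb V$ and $\mathbb VF\simeq\mathsf F\mathbb V$, under which $\mathbb V\pi$ and $\mathbb V\kappa$ are the two maps (1).*

*Proof.* **Products.** Let $X$ and $Y$ be any $R$-modules, of weights $\gamma+n\alpha_s$ and $\gamma'+n'\alpha_s$. A shuffle of two words has all its letters $s$ at the end only if both words do. Such a shuffle factors uniquely in two steps.

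1. The diagram $c$ pulls the $s$-strands of $X$ to the right across the non-$s$ strands of $Y$.
2. The non-$s$ strands and the $s$-strands are then shuffled separately.

Dots and crossings acting on $eX\otimes eY$ slide through $c$ without error terms. So, by (B), $e(X\circ Y)$ is the $R(\gamma+\gamma')\otimes NH_{n+n'}$-module induced from $c(eX\otimes eY)$. Since $\mathrm{Pol}_{n+n'}=\mathrm{Pol}_n\otimes\mathrm{Pol}_{n'}$ and $\deg c=d_snN'$, we obtain

$$q_s^{nN'}V(X)\circ V(Y)\cong V(X\circ Y),\qquad\langle v\rangle\otimes\langle w\rangle\mapsto\langle c(v\otimes w)\rangle.\tag{3}$$

This isomorphism matches $ff'$ with $\prod_{a\le n+n'}(u-y_a)$. It is unital. It is associative, because for three factors both bracketings give the diagram that pulls all $s$-strands to the right, preserving their order. The shifts agree because $nN'-\binom{n+n'}2+\binom n2+\binom{n'}2=n\ell'$. Thus $\mathbb V$ is monoidal.

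**The functor $F$.** We may assume that $X\in\mathcal C$ is finitely generated. Put $M=V(X)$. By (3), $V(X\circ P_s)=M[y]$. By (3) and Proposition 2, the kernel $J$ of $M[y]\to V(FX)$ satisfies

$$J\cong q_s^{N-2n}\,q_s^{N}M[y]=q_s^{2\ell}M[y].$$

The element $y$ and the coefficients of $f$ and $g$ act on $V(FX)$, because they come from central elements of $R(\alpha_s)$ and $R(\beta)$. On $V(FX)$, the polynomial $(u-y)f(u)$ divides $h=fg$ by Lemma 1(b). Cancelling the monic polynomial $f$ shows that $g(y)$ acts by zero.

Thus $g(y)M[y]\subset J$. The two sides have the same graded dimension, so they are equal. This gives $\mathbb VF\simeq\mathsf F\mathbb V$. The claim about $\kappa$ follows from the associativity of (3), since $\kappa$ is induced by the identity of $X\circ Y\circ P_s$.

**The functor $E$.** Put $p_r=\prod_{a\le r}(y-y_a)$. The relations give $\langle p\psi_az\rangle=\langle(\partial_ap)z\rangle$, and $\partial_rp_r=p_{r-1}$. Hence

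$$\langle p_{n-1}\psi_{n-1}\cdots\psi_rz\rangle=\langle p_{r-1}z\rangle\qquad(1\le r\le n).\tag{4}$$

For $n\geq1$ and an $NH_n$-module $Z$, define

$$\epsilon:\ Z\Big/\sum_{a<n-1}\psi_aZ\ \longrightarrow\ \Big(Z\Big/\sum_{a<n}\psi_aZ\Big)[y]\Big/f(y),\qquad z\mapsto\langle p_{n-1}z\rangle .$$

This map is well defined because $p_{n-1}$ is symmetric in $y_1,\dots,y_{n-1}$. It is $\mathrm{Sym}_n$-linear. It intertwines $y_n$ with $y$, because $(y-y_n)p_{n-1}=f(y)$.

For $Z=NH_n$, formula (4) shows that $\epsilon$ sends the right $\mathrm{Pol}_n$-basis $\{\psi_{n-1}\cdots\psi_r\}_{r=1}^n$ to the basis $\{p_{r-1}\}_{r=1}^n$. So $\epsilon$ is bijective for this $Z$, and then for all $Z$ by right exactness. Taking $Z=eX$ gives $\mathbb VE\simeq\mathsf E\mathbb V$.

It remains to compute $\mathbb V\pi$. Let $z=c(v\otimes w)$ with $v\in eX$ and $w\in eY$. By (M) and (3), $V(E(X\circ Y))$ is generated over $R(\gamma+\gamma')$ by the classes of two kinds of vectors.

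- The vectors $z$, if $n'>0$. They are killed by $\pi$. Their images $\epsilon(z)=f(y)\langle v\rangle\otimes\epsilon(w)$ are killed by the first map in (1).
- The vectors $\psi_{n+n'-1}\cdots\psi_nz$, if $n>0$. In this diagram the last strand of $X$ crosses all of $Y$, and the remaining crossings form the diagram $c$ for the pair $(EX,Y)$. So $V(\pi)$ sends its class to $\langle v\rangle\otimes\langle w\rangle\in V(EX)\circ V(Y)$. By (4), its image under $\epsilon$ is $\langle p_{n-1}z\rangle$, which reduces to $\epsilon(v)\otimes\langle w\rangle$ modulo $f(y)$.

Thus $\mathbb V\pi$ is the first map in (1). ∎

## 5. Full faithfulness on projectives

Call an $R$-module $L$ *null* if $eL=0$. Call a module *separated* if it has no nonzero null submodule. For $X,Y\in\mathcal C$ with $X$ separated, $\mathbb V$ is injective on $\operatorname{HOM}(Y,X)$, because a map killed by $\mathbb V$ has null image.

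**Lemma 5.**

*(a) The ideal $\bar R(\beta)e\bar R(\beta)$ contains the image of a nonzero homogeneous $\lambda\in\Lambda$.*

*(b) Every product of objects of $\mathcal P$ is torsion-free over $\Lambda$ and separated.*

*(c) If $X\in\mathcal P$, then $X\otimes_\Lambda W$ is separated for every graded $\Lambda$-module $W$.*

*Proof.* (a) We must show that $L=\operatorname{Frac}(\Lambda)\otimes_\Lambda\bar R/\bar Re\bar R$ is zero. Suppose it is not. Choose $\nu$ with $e(\nu)L\ne0$ such that the sum of the positions of the letters $s$ is maximal. Since $eL=0$, we have $(\nu_a,\nu_{a+1})=(s,j)$ for some $a$ and $j$.

By maximality, $\tau_a$ kills $e(\nu)L$. Hence so does $\tau_a^2$, and therefore so does $h_j(x_a,x_{a+1})$. By Lemma 1(a), so does $\prod_{b<a,\ \nu_b\neq s}h_{\nu_b}(x_a,x_b)$.

The resultant of these two monic polynomials in $x_a$ is nonzero. Indeed, setting $x_b=0$ for $b<a$ turns the second into a power of $x_a$, while $h_j(0,x_{a+1})\ne0$. So they are coprime over the field

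$$k(x_b:\nu_b\ne s)=\operatorname{Frac}(\Lambda)\otimes_\Lambda k[x_b:\nu_b\neq s].$$

This field acts on $e(\nu)L$. Hence $e(\nu)L=0$, a contradiction.

(b) The functor $F$ is exact and $\Lambda$-linear, so it preserves torsion-freeness. Products also preserve it. Indeed, by (B), $X\circ Y$ is a sum of copies of $X\otimes_kY$ as a module over $\Lambda_{\gamma+\gamma'}\subset\Lambda_\gamma\otimes\Lambda_{\gamma'}$. The first claim now follows from Corollary 3. The second follows because $\lambda$ kills every null module in $\mathcal C$ of weight $\beta$.

(c) The claim is clear for $X=\mathbf 1$. By Corollary 3, it suffices to pass from $X$ to $FX$ and to $X\circ P_j$. Note that if $L$ is null, then so are $EL$ and $e(j,*)L$.

Let $L$ be a null submodule of $FX\otimes_\Lambda W=F(X\otimes_\Lambda W)$. By Proposition 2, its inclusion corresponds to a map $EL\to X\otimes_\Lambda W$. This map is zero by hypothesis, so $L=0$.

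Next put $P_j=k[x]$ and $\Lambda'=\Lambda_{\gamma+\alpha_j}\subset\Lambda[x]$. For a $\Lambda'$-module $W$, the module $(X\circ P_j)\otimes_{\Lambda'}W$ is induced from

$$X[x]\otimes_{\Lambda'}W=X\otimes_\Lambda W',\qquad\text{where } W'=\Lambda[x]\otimes_{\Lambda'}W.$$

By (C), the inclusion of a null submodule $L$ corresponds to a map $e(j,*)L\to X\otimes_\Lambda W'$. This map is zero by hypothesis, so $L=0$. ∎

**Proposition 6.** *The functor $\mathbb V$ is fully faithful on $\mathcal P$.*

*Proof.* Faithfulness follows from Lemma 5(b). Let $X,Y\in\mathcal P$ have the same weight. By (2), we must extend a homogeneous $eRe$-linear map $\phi:eY\to eX$ to $Y$.

Write $\lambda=\sum_tr_ter_t'$ in $\bar R$, with homogeneous terms, and define

$$\Phi:Y\to X,\qquad \Phi(v)=\sum_tr_t\,\phi(er'_tv).$$

For every $r\in R$ we have

$$er\,\Phi(v)=\sum_t\phi(err_ter_t'v)=\lambda\,\phi(erv).\tag{5}$$

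It follows that $\Phi(r'v)-r'\Phi(v)$ is killed by $eR$, for every $r'\in R$. Since $X$ is separated, $\Phi$ is $R$-linear.

By (5), the image of $\Phi$ in $X/\lambda X$ is null. It is therefore zero, by Lemma 5(c) with $W=\Lambda/\lambda\Lambda$. Since $X$ is torsion-free, $\lambda^{-1}\Phi$ is a well-defined homomorphism $Y\to X$. It extends $\phi$, by (5) with $r=1$. ∎

## 6. The equivalence

Reflecting diagrams from left to right defines an involutive automorphism of $R(\beta)$. It reverses words and sends $x_a\mapsto x_{m+1-a}$ and $\tau_a\mapsto-\tau_{m-a}$. Write $X^\dagger$ for the twist of a module $X$ by this automorphism. Then $(X\circ Y)^\dagger\cong Y^\dagger\circ X^\dagger$, compatibly with associativity, and $\dagger$ exchanges ${}_s\mathcal C$ and $\mathcal C_s$.

On $\mathcal A$, define

$$(M,f,g)^\dagger=(M^\dagger,g,f).$$

This involution also reverses products, including the shift $q_s^{n\ell'}$. It exchanges $\mathsf E$ and $\mathsf F$, and it exchanges the two maps (1).

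Put $H_j=\mathbb VP_j=(k[x],1,h_j)$. The object $\mathbb V\bar P_{js^{N_j}}\simeq\mathsf F^{N_j}H_j$ is a nonzero free $k[x]$-module with $f=h_j$ and $g=1$. So it is a sum of shifts of $H_j^\dagger$. By Proposition 6, $H_j^\dagger\cong\mathbb VD_j$ for some shift $D_j$ of a summand of $\bar P_{js^{N_j}}$. By Corollary 3, $D_j\circ-$ preserves $\mathcal P$.

**Proposition 7.** *The essential image $\mathbb V\mathcal P$ is stable under $\dagger$.*

*Proof.* By Proposition 6, $\mathbb V\mathcal P$ is closed under finite sums, shifts and summands. By Corollary 3 and Proposition 4, it is stable under $\mathsf E$ and under each $H_j^\dagger\circ-$.

Up to shift, $\mathbb V\bar P_\nu$ is obtained from $\mathbf 1$ by the operations $\mathsf F$ and $-\circ H_j$. Hence $(\mathbb V\bar P_\nu)^\dagger$ is obtained from $\mathbf 1$ by the operations $\mathsf E$ and $H_j^\dagger\circ-$. So it lies in $\mathbb V\mathcal P$. ∎

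By Propositions 6 and 7, $\dagger$ induces an autoequivalence of $\mathcal P$ that commutes with shifts. By Morita theory, it extends to an autoequivalence $S$ of $\mathcal C$, with a natural isomorphism

$$\mathbb VSX\cong(\mathbb VX)^\dagger.\tag{6}$$

The functor $S$ sends the weight $\beta=\gamma+n\alpha_s$ to its reflection $\gamma+(N-n)\alpha_s$. We define

$$T:{}_s\mathcal C\to\mathcal C_s,\qquad TX=(SX)^\dagger .$$

This is an equivalence, so it and its inverse preserve finite generation and finite length. Graded simple $R(\beta)$-modules are finite-dimensional, so finite length is the same as finite dimension.

## 7. Monoidality

By (6) and Proposition 4, there are natural isomorphisms

$$\mu_{X,Y}:\ \mathbb VS(X\circ Y)\cong(\mathbb VX\circ\mathbb VY)^\dagger\cong(\mathbb VY)^\dagger\circ(\mathbb VX)^\dagger\cong\mathbb V(SY\circ SX).$$

They satisfy the associativity and unit constraints. We must lift them to $\mathcal C$. Proposition 6 does not do this directly, because a product of projectives need not be projective.

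We record three facts.

- By (6), $SL$ is null exactly when $L$ is. So $S$ preserves separated modules.
- By Proposition 6, $S\mathbf 1\cong\mathbf 1$ and $SP_j\cong D_j$.
- The isomorphism $\mathbb VSFX\simeq(\mathsf F\mathbb VX)^\dagger=\mathsf E((\mathbb VX)^\dagger)\simeq\mathbb VESX$ lifts to a natural isomorphism $SF\simeq ES$. On $\mathcal P$ this follows from Proposition 6, since $E$, $F$ and $S$ preserve $\mathcal P$. It then extends to $\mathcal C$.

**Proposition 8.** *For $X,Y\in\mathcal P$, the map $\mu_{X,Y}$ lifts uniquely to an isomorphism $S(X\circ Y)\cong SY\circ SX$.*

*Proof.* The target is separated by Lemma 5(b). So lifts are unique, and they are natural wherever they exist.

Call $Y\in\mathcal P$ *good* if the lift exists for all $X\in\mathcal P$. It then exists for all $X\in\mathcal C$, by the principle at the end of §2. Good objects include $\mathbf 1$ and are closed under finite sums, shifts and summands. By Corollary 3, it suffices to show that if $Y$ is good, then so are $Y\circ P_j$ and $FY$.

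First, $P_j$ is good by Proposition 6, because $S(X\circ P_j)$ and $D_j\circ SX$ both lie in $\mathcal P$. If $Y$ is good, the composite

$$S(X\circ Y\circ P_j)\cong SP_j\circ S(X\circ Y)\cong SP_j\circ SY\circ SX\cong S(Y\circ P_j)\circ SX$$

lifts $\mu_{X,Y\circ P_j}$, by the associativity of $\mu$. So $Y\circ P_j$ is good.

Next, let $Y$ be good and let $X\in\mathcal P$. Consider the two surjections

$$\pi_1=S\kappa:\ SF(X\circ Y)\to S(X\circ FY),$$

$$\pi_2:\ SF(X\circ Y)\simeq ES(X\circ Y)\cong E(SY\circ SX)\xrightarrow{\ \pi\ }ESY\circ SX\simeq SFY\circ SX .$$

Proposition 4 identifies $\mathbb V\kappa$ and $\mathbb V\pi$ with the two maps (1), which $\dagger$ exchanges. Therefore

$$\mathbb V\pi_2=\mu_{X,FY}\,\mathbb V\pi_1 .$$

Since $\mathbb V$ is exact, $\pi_2(\ker\pi_1)$ and $\pi_1(\ker\pi_2)$ are null. Both targets are separated, by Lemma 5(b) and the first fact above. Hence $\ker\pi_1=\ker\pi_2$.

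The induced homogeneous isomorphism between the targets lifts $\mu_{X,FY}$, and so it has degree zero. Thus $FY$ is good. ∎

These lifts extend to natural isomorphisms for all $X,Y\in\mathcal C$. Their associativity may be checked for $X,Y,Z\in\mathcal P$. There the target $SZ\circ SY\circ SX$ is separated, so it follows from the associativity of $\mu$. The unit constraints follow in the same way.

Thus $S$ reverses products coherently. So does $\dagger$, and therefore $T$ is monoidal.

## 8. The map on Grothendieck rings

Let $G$ be the $\mathbb Q((q))$-vector space with basis the graded simple $R$-modules up to shift. Graded composition multiplicities give each finitely generated module $X$ a class $[X]\in G$.

By the Khovanov–Lauda theorem [KL], the map $\theta_i\mapsto[P_i]$ identifies Lusztig's algebra $\mathbf f$, with scalars extended to $\mathbb Q((q))$, with $(G,\circ)$. Here $q$ is Lusztig's $v^{-1}$. The functor $e(s,*)$ induces a nonzero multiple of ${}_sr$. The functor $\dagger$ induces the anti-automorphism that fixes each $\theta_i$.

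With quantum integers and divided powers taken in $q_s$, put

$$\xi_{j,n}=\sum_{r=0}^n(-1)^rq_s^{r(N_j-n+1)}\theta_s^{(r)}\theta_j\theta_s^{(n-r)}\qquad(0\le n\le N_j).$$

We use two results of Lusztig [L, 38.1.6 and 37.2.5]. First, the $\xi_{j,n}$ generate the algebra $\ker({}_sr)$. Second, the symmetry $T_s=T''_{s,1}$ satisfies

$$T_s(\xi_{j,n})=\xi_{j,N_j-n}^\dagger.\tag{7}$$

For $N_j=1$, this reads $\theta_j\mapsto\theta_s\theta_j-q\theta_j\theta_s$ and $\theta_j\theta_s-q\theta_s\theta_j\mapsto\theta_j$, which is the normalization of [M3].

Proposition 2 gives $[FX]=[X]\theta_s-q_s^{N-2n}\theta_s[X]$. By the $q$-binomial theorem,

$$[F^nP_j]=[n]!\,\xi_{j,n}.$$

The simple modules in $\mathcal C$ span a subalgebra of $\ker({}_sr)$. This subalgebra contains the generators $\xi_{j,n}$, so it is all of $\ker({}_sr)$. Hence $S$ induces an anti-automorphism $[S]$ of $\ker({}_sr)$, with $[S][X]=[SX]$.

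Put $\ell=N_j-n$. The subspace of $\ker({}_sr)$ of weight $\alpha_j+\ell\alpha_s$ is spanned by $\xi_{j,\ell}$. So $[S]\xi_{j,n}$ is a scalar multiple of $\xi_{j,\ell}$.

To find the scalar, use the linear functional $\delta[X]=\dim_q\mathbb VX$. It is $[S]$-invariant by (6). We showed in §4 that $V(FX)\cong V(X)[y]/g(y)$. Applying this $n$ times gives

$$\delta(\xi_{j,n})=\frac{q_s^{-\binom n2}}{[n]!}\prod_{t=0}^{n-1}\Big(q_s^{N_j-t-1}[N_j-t]\Big)\dim_qP_j=q_s^{n\ell}\,\frac{[N_j]!}{[n]!\,[\ell]!}\,\dim_qP_j .$$

This is nonzero and symmetric in $n$ and $\ell$. So the scalar is $1$, and $[T]\xi_{j,n}=\xi_{j,\ell}^\dagger$.

By (7), the algebra homomorphisms $[T]$ and $T_s$ agree on generators of $\ker({}_sr)$. Hence $[TX]=T_s[X]$ for every finitely generated $X\in{}_s\mathcal C$. This completes the proof of the Theorem. ∎

In [M3], decategorification is phrased in terms of projective objects of ${}_s\mathcal C$ and their classes in the integral form of $\mathbf f$. By Proposition 2 and Corollary 3, every $X\in\mathcal P$ has a finite resolution by finitely generated projective $R$-modules. The Euler characteristic of this resolution is our $[X]$, so the Theorem includes that formulation.
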